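\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qu}[thm]{Question}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\textit{Proof of Claim \theclaim.}}{\hfill$\blacktriangleleft$\par\medskip}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}

\title{A Characterization of the Multi-Invariants that Measure Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
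The local unitary invariants of a multipartite pure state are spanned by multi-invariants, which contract copies of the state and its conjugate along an edge-colored graph. Many proposed measures of multipartite entanglement are of this form. Which graphs give a quantity that is monotone under local operations and classical communication (LOCC), whatever the state and the local dimensions?

We answer this question completely. A connected graph gives a monotone if and only if it is the Cayley graph of a finite Coxeter group. The answer is the same for monotonicity on average and for the weaker requirement of monotonicity under deterministic conversions. For every other connected graph, a single measurement followed by local unitaries can violate monotonicity by an arbitrarily large factor. We also characterize monotonicity under the measurements of one party.

In particular, we prove the conjecture of Gadde and Jain that the edge-convex graphs are exactly the Coxeter graphs, which was open for the types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$. We also show that the R\'enyi multi-entropy of integer index at least three is not monotone for three or more parties. The proof of necessity adapts the method by which Garbe and Wei derive a reflection from the positivity of a matrix word.
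\end{abstract}

\section{Introduction}

The entanglement of a pure state shared by two parties is well understood. Its local unitary invariants are generated by the traces $\tr\rho^n$ of the reduced density matrix. By Nielsen's theorem~\cite{Nie}, none of these traces can decrease under a deterministic LOCC conversion. Thus every basic invariant of two parties is also a measure of entanglement.

For three or more parties, the traces are replaced by \emph{multi-invariants}. One places copies of the state and of its conjugate on the vertices of a bipartite graph whose edges are colored by the parties, and contracts along the edges. The multi-entropy of Gadde, Krishna and Sharma~\cite{GKS} is defined in this way. Multi-invariants have recently been studied for stabilizer states~\cite{AGP}, random tensor networks~\cite{HLN} and topological phases~\cite{DGP}. To be a measure of entanglement, however, an invariant must be monotone under LOCC~\cite{Vid}. This paper concerns the following question.

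\begin{quote}
\textbf{Main Question} ($\star$). Which multi-invariants are monotone under LOCC in all local dimensions? Can the answer be read off from the graph?
\end{quote}

Gadde, Jain and Kulkarni~\cite{GJK} found a sufficient condition, which they called \emph{edge-convexity}. It asks for a solution of a semidefinite system built from the reflections of the graph. Gadde and Jain then proposed a classification of the graphs for which this system is solvable.

\begin{conj}[Gadde--Jain~\cite{GJ}]\label{conj}
A connected graph is edge-convex if and only if it is the Cayley graph of a finite Coxeter group with respect to its simple reflections.
\end{conj}

They showed that edge-convex graphs have this form, and they proved the converse apart from the six exceptional types $E_6,E_7,E_8,F_4,H_3,H_4$. Even the full conjecture would answer only half of ($\star$). Edge-convexity is one particular certificate of sum-of-squares type, and a polynomial inequality can hold without having such a certificate. To our knowledge, no general necessary condition for monotonicity was known.

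We prove Conjecture~\ref{conj}, and we show that the certificate misses nothing. The second statement is the harder one, and its proof is modeled on recent work of Garbe and Wei~\cite{GW}. They showed that a word in matrices and their transposes has nonnegative trace for all substitutions only if its cyclic spelling has a reflection. Their key idea is to turn the analytic hypothesis into a statement about weighted graph homomorphisms. The walk-tree partition of~\cite{ACHLL} then restricts the homomorphisms so much that a reflection is forced. We carry this idea from cycles to arbitrary contraction patterns, and from positivity to monotonicity.

\section{Main Results}

Fix a number $q\ge2$ of parties. A \emph{$\psi$-graph} is a finite bipartite multigraph $G$ with $n$ black and $n$ white vertices, whose edges are colored by $[q]$ so that every vertex meets exactly one edge of each color. We write $V$ for its vertex set and $v\cdot i$ for the other end of the $i$-edge at $v$. We extend this notation to words over $[q]$.

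Let $\psi\in\cH_1\otimes\dots\otimes\cH_q$, where each $\cH_i$ is a finite-dimensional complex Hilbert space with an orthonormal basis. A \emph{labeling} $\ell$ assigns a basis vector of $\cH_i$ to each $i$-edge, and $\ell(v)$ denotes the $q$-tuple of labels at $v$. The \emph{multi-invariant} of $G$ is
\[
Z(\psi)=Z_G(\psi)=\sum_{\ell}\ \prod_{v\text{ black}}\psi_{\ell(v)}\prod_{v\text{ white}}\overline{\psi_{\ell(v)}}.
\]
The dimensions of the spaces $\cH_i$ are unrestricted throughout.

A \emph{measurement} by party $p$ is a finite family of linear maps $M_j$ from $\cH_p$ to a possibly different space, with $\sum_jM_j^*M_j=I$. It takes a unit vector $\psi$ to $\psi_j=M_j\psi/\|M_j\psi\|$ with probability $\lambda_j=\|M_j\psi\|^2$. A local unitary is a measurement with one outcome.

\begin{defi}\leavevmode
\begin{enumerate}
\item A real function $E$ on unit vectors is an \textbf{entanglement monotone} if $E(\psi)\ge\sum_j\lambda_jE(\psi_j)$ for every measurement by every party.
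\item We write $\psi\to\chi$ if some finite sequence of measurements, each chosen in view of the earlier outcomes, takes $\psi$ to $\chi$ with certainty.
\item We call $G$ \textbf{$p$-monotone} if $|Z(\psi)|\le|Z(\chi)|$ whenever all outcomes of some measurement of $\psi$ by party $p$ are equal to $\chi$ up to local unitaries.
\end{enumerate}
\end{defi}

We now define the combinatorial notions. An \emph{automorphism} of $G$ is a bijection $r:V\to V$ with $r(v\cdot i)=r(v)\cdot i$ for all $v$ and $i$.

\begin{defi}\leavevmode
\begin{enumerate}
\item A \textbf{reflection} is an automorphism $r$ with $r^2=\mathrm{id}$ for which there is a partition $V=L\sqcup r(L)$ such that every edge between $L$ and $r(L)$ has the form $\{v,r(v)\}$. We call $L$ and $r(L)$ its \textbf{sides}, and say that $r$ \textbf{cuts} the edges between them. An edge is \textbf{reflecting} if some reflection cuts it.
\item We call $G$ a \textbf{Coxeter graph} if there are a finite Coxeter system $(W,S)$ and a surjection $i\mapsto s_i$ from $[q]$ to $S$ such that $G$ is isomorphic to the graph on $W$ with $w\cdot i=ws_i$.
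\end{enumerate}
\end{defi}

Two colors may receive the same generator. The corresponding parties are then treated as one.

Given a party $p$, we call the $p$-edges \emph{sites}, and write $\cS$ for the set of all $n$ of them. A \emph{link} is an edge whose ends lie in different sites. Let $\cR$ be the set of reflections. For $r\in\cR$, fix a side $L_r$ and let $\cS_r$ be the set of sites contained in $L_r$. For a matrix $P$ indexed by $\cS_r$, let $B_r(P)$ be the matrix indexed by $\cS$ that has $P(e,e')$ in the positions $(e,re')$ and $(re,e')$, and zeros elsewhere. In this notation, the condition of~\cite{GJK} reads as follows, where $J$ is the all-ones matrix.

\begin{defi}
A connected $\psi$-graph is \textbf{$p$-edge-convex} if there are real positive semidefinite matrices $P_r$ with
\begin{equation}\label{eq:ec}
\sum_{r\in\cR}B_r(P_r)=J-I.
\end{equation}
It is \textbf{edge-convex} if it is $p$-edge-convex for every $p\in[q]$.
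\end{defi}

\subsection{Characterization for All Parties}

\begin{thm}\label{thm:main}
Let $G$ be a connected $\psi$-graph with $2n$ vertices. The following are equivalent:
\begin{enumerate}
\item $G$ is a Coxeter graph.
\item $G$ is edge-convex.
\item $Z_G$ is nonnegative and $1-Z_G^{1/n}$ is an entanglement monotone.
\item $|Z_G(\psi)|\le|Z_G(\chi)|$ whenever $\psi\to\chi$.
\end{enumerate}
\end{thm}

The equivalence of Items 1 and 2 is Conjecture~\ref{conj}. The implication from Item 2 to Item 3 is due to~\cite{GJK}, and we include its short proof. The implication from Item 4 to Item 1 completes the answer to ($\star$).

Item 4 is much weaker in appearance than Item 3, since it involves no averaging and no choice of exponent. Its failure rules out every strictly decreasing function of $|Z_G|$ as a measure of entanglement. Moreover, when it fails, it fails by an unbounded factor. The next theorem also covers disconnected graphs.

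\begin{thm}\label{thm:fail}
Let $G$ be a $\psi$-graph. If every component of $G$ is a Coxeter graph, then $0\le Z_G(\psi)\le Z_G(\chi)$ whenever $\psi\to\chi$. Otherwise, for every $C>0$ there are unit vectors $\psi,\chi$ with nonnegative entries such that
\[
\psi\to\chi\qquad\text{and}\qquad Z_G(\psi)>C\,Z_G(\chi)>0.
\]
The conversion consists of one two-outcome measurement followed by local unitaries.
\end{thm}

\subsection{Characterization for a Single Party}

The value $Z(\psi)$ depends only on the reduced state $\rho=\tr_p|\psi\rangle\langle\psi|$, and we also denote it by $Z(\rho)$. Theorem~\ref{thm:main} follows from a finer statement, which also determines the multi-invariants of mixed states that are nonnegative and convex.

\begin{thm}\label{thm:one}
Let $G$ be a connected $\psi$-graph with $2n$ vertices, and fix a party $p$. The following are equivalent:
\begin{enumerate}
\item Every link is reflecting.
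\item $G$ is $p$-edge-convex.
\item On positive semidefinite matrices, $Z(\rho)$ is nonnegative and $Z(\rho)^{1/n}$ is convex.
\item $G$ is $p$-monotone.
\end{enumerate}
\end{thm}

This class is larger than the class of Coxeter graphs. For example, let $W=S_3\times\mathbb Z_2^2$ have simple reflections $s_{1,0},s_{2,0}$ in the first factor and $s_{1,1},s_{2,1}$ in the second. On $W\times\{0,1\}$ put $(w,\epsilon)\cdot j=(ws_{j,\epsilon},\epsilon)$ for $j=1,2$, and $(w,\epsilon)\cdot3=(w,1-\epsilon)$. For $p=3$, every link is cut by left multiplication with a reflection of $W$. The graph is not a Cayley graph, because its $\{1,2\}$-colored cycles have lengths $6$ and $4$.

\subsection{Multi-Entropy, Exponents, and Decidability}

For an integer $m\ge2$, the $q$-party \emph{R\'enyi multi-entropy} of index $m$~\cite{GKS} is a negative multiple of $\log Z_G$ for the following graph $G$. Take a black and a white copy of $\mathbb Z_m^{q-1}$. Join the black vertex $x$ to the white vertex $x+e_j$ in color $j<q$, and to the white vertex $x$ in color $q$.

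\begin{coro}\label{cor:multi}
The R\'enyi multi-entropy is nonincreasing under deterministic LOCC conversions if and only if $q=2$ or $m=2$. In all other cases such a conversion can increase it by an arbitrarily large amount.
\end{coro}

\begin{coro}\label{cor:exp}
Let $G$ be a connected $\psi$-graph with $2n\ge4$ vertices, and let $\alpha>0$. Then $1-|Z_G|^\alpha$ is an entanglement monotone if and only if $G$ is a Coxeter graph and $\alpha\ge1/n$.
\end{coro}

\begin{coro}\label{cor:decide}
The conditions of Theorem~\ref{thm:main} can be tested in time $O(q^2n)$.
\end{coro}

\subsection{Proof Sketch and Connection to Extremal Combinatorics}

To solve \eqref{eq:ec}, we mark one site and repeatedly copy one side of a random reflection onto the other. Eventually all sites are marked or none are. Each step changes the matrix of second moments by a sum of terms $B_r(P)$, and summing over all steps gives \eqref{eq:ec}. Such folding sequences underlie the chessboard estimates of~\cite{FILS} and the work of Conlon and Lee on graph norms~\cite{CL}. There they are used to prove inequalities. Randomizing them gives the exact identity that edge-convexity requires.

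For the converse, a simple protocol shows that monotonicity implies an inequality for two-colorings of the sites. We apply it to states that encode $G$ itself, with a small weight on the two ends of a non-reflecting link. The second-order term is a sum over maps from $G$ to $G$. Varying the remaining weights produces a random such map that covers every vertex once on average. For an extremal choice of the link, this map has to preserve a partition of the vertices by walks. Its fibers are then the orbits of a reflection, which is a contradiction.

The passage from weights to a partition by walks, and from there to a reflection, is the idea we take from~\cite{ACHLL,GW}. Second-order terms of weighted homomorphism counts were used by Kr\'al', Martins, Pach and Wrochna~\cite{KMPW} to show that certain toroidal grids are not weakly norming. Lee and Sch\"ulke~\cite{LS} developed the related connection between convexity and graph norms.

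\section{Preliminaries}

\subsection{Contractions and reduced states}

The invariant $Z_G$ is unchanged by local isometries. It is multiplicative over the components of $G$ and over tensor products of states, where each party holds its part of both factors. If $\psi\ne0$ has nonnegative entries, then $Z_G(\psi)>0$, since the labelings with $\ell(v)$ independent of $v$ already contribute a positive amount.

Contracting the $p$-edges first replaces each site by a copy of $\rho=\tr_p|\psi\rangle\langle\psi|$. Thus $Z(\rho)$ is the diagonal of a multilinear form with one matrix argument for each site. If party $p$ measures $\psi$, then the reduced states of the outcomes satisfy
\begin{equation}\label{eq:mix}
\rho=\sum_j\lambda_j\rho_j.
\end{equation}

\subsection{Reflections and Coxeter graphs}

The following facts are immediate from the definitions.

\begin{fact}\label{fact}
Let $G$ be a connected $\psi$-graph.
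\begin{enumerate}
\item An automorphism is determined by the image of one vertex.
\item A reflection has no fixed vertex, and it cuts an edge if and only if it maps that edge to itself. It determines its two sides, and it exchanges black and white.
\item Automorphisms map reflecting edges to reflecting edges, and $\cR$ is closed under conjugation by automorphisms.
\end{enumerate}
\end{fact}

The next lemma is a form of a classical characterization of Coxeter groups; compare~\cite{Marc,GJ}.

\begin{lem}\label{lem:cox}
A connected $\psi$-graph is a Coxeter graph if and only if all its edges are reflecting.
\end{lem}

\begin{proof}
In a Coxeter graph, the edge $\{w,ws_i\}$ is cut by left multiplication with $t=ws_iw^{-1}$. One side consists of the elements $x$ for which $tx$ is longer than $x$; see~\cite[Section~1.4]{BB}.

Conversely, suppose that all edges are reflecting. The group $W$ generated by $\cR$ acts transitively on $V$, and it acts freely by Fact~\ref{fact}. Fix $v_0\in V$ and let $s_i$ be the reflection that cuts the $i$-edge at $v_0$. Then $w\mapsto w(v_0)$ identifies $G$ with the Cayley graph of $W$ for the generators $s_i$.

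Each edge is cut by exactly one reflection. Suppose that the $k$ steps of a walk are cut by $k$ different reflections. Each of these separates the ends of the walk, so every walk with the same ends has length at least $k$. Hence a walk that is not shortest has two steps cut by the same reflection $r$. Applying $r$ to the part between them deletes two letters from the word of the walk and keeps its ends. This is the deletion property, which characterizes Coxeter systems among groups generated by involutions~\cite[Theorem~1.5.1]{BB}.
\end{proof}

\section{A Certificate from Random Folding}

In this section $G$ is connected and the party $p$ is fixed. For a reflection $r$ with side $L$, define the \emph{fold} $\pi_L:\cS\to\cS$ as follows. It sends each site $e\subseteq r(L)$ to $re$, and it fixes all other sites.

\begin{lem}\label{lem:const}
If every link is reflecting, then some composition of folds is a constant map.
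\end{lem}

\begin{proof}
Consider the connected graph on $\cS$ whose edges are the links. A fold sends adjacent sites to equal or adjacent sites. Given $e\ne e'$, take the first link on a shortest path from $e$ to $e'$. A fold for the reflection that cuts this link identifies its two sites, so it decreases the distance between $e$ and $e'$. Repeating this, we can merge any two sites, and then all of them.
\end{proof}

\begin{prop}\label{prop:cert}
If every link is reflecting, then $G$ is $p$-edge-convex.
\end{prop}

\begin{proof}
For $n=1$ there is nothing to prove. Let $n\ge2$, so that $\cR\ne\emptyset$. Let $u_0\in\{0,1\}^{\cS}$ be the indicator of a uniformly random site. Put $u_{k+1}=u_k\circ\pi_L$, where at each step a reflection and one of its sides $L$ are chosen uniformly and independently. Let $C_k=\Exp[u_ku_k^T]$. By Fact~\ref{fact} and induction, the law of $u_k$ is invariant under every automorphism of $G$.

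Fix $r\in\cR$. Write a vector on $\cS$ as $u=(x,y,z)$, where $x(e)=u(e)$ and $y(e)=u(re)$ for $e\in\cS_r$, and $z$ is the restriction to the sites cut by $r$. The two folds of $r$ turn $u$ into $u^+=(x,x,z)$ and $u^-=(y,y,z)$, while $u\circ r=(y,x,z)$. Comparing blocks gives
\begin{equation}\label{eq:block}
u^+(u^+)^T+u^-(u^-)^T-uu^T-(u\circ r)(u\circ r)^T=B_r\big((x-y)(x-y)^T\big).
\end{equation}
Let $Q_{r,k}=\Exp[(x-y)(x-y)^T]$ for $u=u_k$. This matrix is positive semidefinite. Since $u_k\circ r$ and $u_k$ have the same law, averaging \eqref{eq:block} yields
\begin{equation}\label{eq:step}
C_{k+1}-C_k=\frac1{2|\cR|}\sum_{r\in\cR}B_r(Q_{r,k}).
\end{equation}

Once the sequence of folds from Lemma~\ref{lem:const} has occurred in consecutive steps, the vector $u_k$ is constant, and it stays so. Hence the probability that $u_k$ is not constant decays exponentially in $k$. As $x-y=0$ for a constant vector, the series
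\[
P_r=\frac n{2|\cR|}\sum_{k\ge0}Q_{r,k}
\]
converges to a positive semidefinite matrix.

We have $C_0=I/n$, and by \eqref{eq:step} the diagonal of $C_k$ never changes. Since $u_k$ is eventually constant, it follows that $C_k\to J/n$. Summing \eqref{eq:step} over $k$ gives \eqref{eq:ec}.
\end{proof}

\begin{prop}[Gadde--Jain--Kulkarni~\cite{GJK}]\label{prop:convex}
If $G$ is $p$-edge-convex, then $Z(\rho)\ge0$ and $Z(\rho)^{1/n}$ is convex on positive semidefinite matrices.
\end{prop}

\begin{proof}
For $n=1$ we have $Z(\rho)=\tr\rho$. For $n\ge2$, equation \eqref{eq:ec} shows that $G$ has a reflection. Contracting one of its sides gives a tensor $\xi$ indexed by the labels of the cut edges. The other side gives $\overline\xi$, so $Z=\|\xi\|^2\ge0$.

Let $\rho_t=\rho_0+t\tau$ run along a segment of positive semidefinite matrices, so that $\tau$ is Hermitian. For $e\ne e'$, let $Z_{e,e'}$ be the contraction with $\tau$ at the sites $e,e'$ and $\rho_t$ at all other sites. By \eqref{eq:ec},
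\[
\frac{d^2}{dt^2}Z(\rho_t)=\sum_{e\ne e'}Z_{e,e'}=2\sum_{r\in\cR}\ \sum_{e,e'\in\cS_r}P_r(e,e')\,Z_{e,re'}.
\]
Fix $r$, and write $\rho_t$ as the reduced state of a vector at each site cut by $r$. Let $\xi_e$ be the contraction of the side $L_r$ with $\tau$ at $e$. The other side, with $\tau$ at $re'$, contracts to $\overline{\xi_{e'}}$. Thus $(Z_{e,re'})_{e,e'}$ is a Gram matrix, and the inner sum is nonnegative.

Hence $Z$ is convex and $\{\rho:Z(\rho)\le1\}$ is a convex set. The function $Z^{1/n}$ is the gauge of this set, so it is convex.
\end{proof}

\section{Set-up of the Main Proof}

We continue to fix the party $p$. Let $\psi_1,\psi_2$ be two tensors in the same space. For a coloring $c:\cS\to\{1,2\}$, let $Z(c)$ be the contraction in which both ends of each site $e$ carry $\psi_{c(e)}$, conjugated at the white end. Let $\bar c=3-c$ be the opposite coloring. We say that $G$ has the \emph{exchange property} if
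\begin{equation}\label{eq:ex}
Z(c)\,Z(\bar c)\le Z(\psi_1)\,Z(\psi_2)
\end{equation}
for every $c$ and all nonzero $\psi_1,\psi_2$ with nonnegative entries.

\subsection{Relating monotonicity to the exchange property}

\begin{lem}\label{lem:swap}
Suppose that a $\psi$-graph $G$ does not have the exchange property. Then for every $C>0$ there are unit vectors $\psi,\chi$ with nonnegative entries such that $Z(\psi)>CZ(\chi)>0$, and such that both outcomes of a two-outcome measurement of $\psi$ by party $p$ equal $\chi$ up to local unitaries.
\end{lem}

\begin{proof}
Let $\psi_1,\psi_2,c$ violate \eqref{eq:ex}. Both sides have degree $2n$ in each of $\psi_1$ and $\psi_2$, so we may assume that these are unit vectors. Put $\Psi_j=\psi_j^{\otimes N}$ and
\[
\chi=\Psi_1\otimes\Psi_2,\qquad
\psi=\tfrac1{\sqrt2}\big(|1\rangle\otimes\Psi_1\otimes\Psi_2+|2\rangle\otimes\Psi_2\otimes\Psi_1\big),
\]
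where party $p$ holds the additional first register. Let party $p$ measure this register. The first outcome is $\chi$. The second outcome becomes $\chi$ when each party exchanges its two remaining registers.

In the contraction of $\psi$, the labels of the additional register form a coloring of the sites. Therefore
\[
Z(\psi)=2^{-n}\sum_{c'}\big(Z(c')Z(\bar c')\big)^N\ge2^{-n}\big(Z(c)Z(\bar c)\big)^N,
\]
because all terms are nonnegative. On the other hand, $Z(\chi)=\big(Z(\psi_1)Z(\psi_2)\big)^N>0$. The lemma follows by taking $N$ large.
\end{proof}

\subsection{Isolating the non-reflecting links}

For the rest of this section, let $G$ be connected and suppose that some link is not reflecting. In particular $n\ge2$. Let $i$ be the color of this link, and let $\cF$ be the set of all non-reflecting links of color $i$. Given a coloring of the sites, we call an edge \emph{mixed} if its ends lie in sites of different colors.

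\begin{lem}\label{lem:color}
There is a random coloring of the sites in which each edge of $\cF$ is mixed with probability $1/2$, and no other $i$-edge is ever mixed.
\end{lem}

\begin{proof}
Consider the graph on $\cS$ whose edges are the reflecting links of color $i$. Color its components independently and uniformly. It suffices to show that each $f\in\cF$ joins two different components.

Suppose not, and consider the $\{p,i\}$-colored cycle through $f$. Since $f$ is a link, this cycle has at least one further $i$-edge, and by our supposition all its further $i$-edges are reflecting. Let $r$ be a reflection that cuts one of them. Then $r$ maps the cycle to itself. It must map the unique non-reflecting $i$-edge of the cycle to itself as well. By Fact~\ref{fact}, $r$ cuts $f$, a contradiction.
\end{proof}

\subsection{Encoding the graph as a state}

A \emph{morphism} is a map $\varphi:V\to V$ with
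\[
\varphi(v\cdot j)\in\{\varphi(v),\ \varphi(v)\cdot j\}\qquad\text{for all }v\in V,\ j\in[q].
\]
The preimage of a $j$-edge under a morphism is a union of $j$-edges. Here and below we identify an edge of a given color with its pair of ends. For $f_0\in\cF$, let $\cM(f_0)$ be the set of morphisms $\varphi$ such that $\varphi^{-1}(f_0)$ is a single edge $f_\varphi\in\cF$ and $\varphi$ is constant on $f_\varphi$.

\begin{lem}\label{lem:random}
Suppose that $G$ has the exchange property, and let $f_0\in\cF$. Then there is a random $\varphi\in\cM(f_0)$ with
\begin{equation}\label{eq:once}
\Exp\,|\varphi^{-1}(x)|=1\qquad\text{for every }x\in V.
\end{equation}
\end{lem}

\begin{proof}
Write $f_0=\{a_1,a_2\}$. Let $\cH_j$ have the $j$-edges of $G$ as its basis. For $x\in V$, let $|x\rangle$ be the product of the $q$ edges at $x$. These vectors are distinct, because $G$ is connected and $n\ge2$. Given weights $y_x>0$ and a number $\delta>0$, put
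\[
\psi_0=\sum_{x\notin f_0}y_x|x\rangle,\qquad
\psi_1=\psi_0+\delta y_{a_1}|a_1\rangle,\qquad
\psi_2=\psi_0+\delta y_{a_2}|a_2\rangle.
\]
A labeling that contributes to $Z(c)$ shows at each vertex $v$ the edges of a unique vertex $\varphi(v)$. The maps $\varphi$ that arise are exactly the morphisms for which $\varphi^{-1}(a_1)$ is covered by sites of color $1$ and $\varphi^{-1}(a_2)$ by sites of color $2$. Such a morphism contributes $\delta^{|\varphi^{-1}(f_0)|}y^\varphi$, where $y^\varphi=\prod_{v\in V}y_{\varphi(v)}$.

For an $i$-edge $f$ and $k,k'\in\{1,2\}$, let $K_f(k,k')$ be the sum of $y^\varphi$ over the morphisms with $\varphi^{-1}(f_0)=f$ that send the black end of $f$ to $a_k$ and the white end to $a_{k'}$. Let $c_f$ and $c_f'$ be the colors of the sites containing these two ends. Since $\varphi^{-1}(f_0)$ is always a union of $i$-edges,
\[
Z(c)=Z(\psi_0)+\delta^2\sum_{f}K_f(c_f,c_f')+O(\delta^4),
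\]
where $f$ runs over the $i$-edges. The constant colorings give the corresponding expansions of $Z(\psi_1)$ and $Z(\psi_2)$.

Substitute these expansions into \eqref{eq:ex} and let $\delta\to0$. The edges that are not mixed contribute equally to both sides at order $\delta^2$. As $Z(\psi_0)>0$, we obtain
\[
\sum_{f\text{ mixed}}\big(K_f(1,2)+K_f(2,1)\big)\le\sum_{f\text{ mixed}}\big(K_f(1,1)+K_f(2,2)\big).
\]
Averaging over the coloring of Lemma~\ref{lem:color} gives the same inequality with both sums taken over $\cF$. The left side then includes the identity morphism, and the right side is the sum over $\cM(f_0)$. Hence
\begin{equation}\label{eq:poly}
\prod_{x\in V}y_x\le\sum_{\varphi\in\cM(f_0)}\ \prod_{x\in V}y_x^{|\varphi^{-1}(x)|}\qquad\text{for all }y\in(0,\infty)^V.
\end{equation}

Suppose that the all-ones vector is not a convex combination of the vectors $(|\varphi^{-1}(x)|)_{x\in V}$ with $\varphi\in\cM(f_0)$. Then there is $h\in\mathbb R^V$ with $\sum_xh_x|\varphi^{-1}(x)|<\sum_xh_x$ for all such $\varphi$. The weights $y_x=e^{th_x}$ violate \eqref{eq:poly} for large $t$. So the required convex combination exists.
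\end{proof}

\section{Proof of the Main Theorems}

The following lemma is the core of the argument.

\begin{lem}\label{lem:core}
If a connected $\psi$-graph has the exchange property, then every link is reflecting.
\end{lem}

\begin{proof}
Suppose not, and define $\cF$ as in the previous section. For $f\in\cF$ and a word $w$ over $[q]$, let
\[
R_w(f)=\{v\cdot w':\ v\in f,\ w'\text{ is a subsequence of }w\}.
\]
These sets record which colored walks lead from $f$ to a given vertex. They take over the role of the walk-tree partition in~\cite{ACHLL,GW}. Choose $f_0=\{a,b\}\in\cF$ so that $\sum_{|w|\le2n}|R_w(f_0)|$ is as small as possible. Let $\varphi$ be the random morphism from Lemma~\ref{lem:random}. We consider only outcomes of positive probability.

\begin{claim}\label{cl:types}
We always have $\varphi^{-1}(R_w(f_0))=R_w(f_\varphi)$ for all words $w$ with $|w|\le2n$.
\end{claim}

\begin{claimproof}
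A morphism satisfies $\varphi(v\cdot w')=\varphi(v)\cdot w''$ for some subsequence $w''$ of $w'$. Hence $R_w(f_\varphi)\subseteq\varphi^{-1}(R_w(f_0))$. By \eqref{eq:once} and the choice of $f_0$,
\[
\sum_w|R_w(f_0)|=\Exp\sum_w|\varphi^{-1}(R_w(f_0))|\ge\Exp\sum_w|R_w(f_\varphi)|\ge\sum_w|R_w(f_0)|.
\]
So equality holds throughout, and each inclusion is an equality.
\end{claimproof}

Let $d$ denote graph distance. The distance from an edge $f$ to a vertex $v$ is the least length of a word $w$ with $v\in R_w(f)$, and it is less than $2n$. Thus Claim~\ref{cl:types} gives
\begin{equation}\label{eq:dist}
d(\varphi(v),f_0)=d(v,f_\varphi)\qquad\text{for all }v\in V.
\end{equation}
Let $H_a$ be the set of vertices closer to $a$ than to $b$, and define $H_b$ likewise. As $G$ is bipartite, these two sets partition $V$. Writing $f_\varphi=\{u,u'\}$, we define the partition $V=H_u\sqcup H_{u'}$ in the same way.

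\begin{claim}\label{cl:fibers}
If $\varphi$ sends $f_\varphi$ to $a$, then $\varphi(V)\subseteq H_a$, and $\varphi$ is injective on each of $H_u$ and $H_{u'}$. The same holds with $b$ in place of $a$.
\end{claim}

\begin{claimproof}
Morphisms do not increase distances. So $d(\varphi(v),a)\le d(v,f_\varphi)=d(\varphi(v),f_0)$ by \eqref{eq:dist}, which shows that $\varphi(v)\in H_a$.

Now let $x\in H_a$, and take a word $w$ of length $k=d(x,a)=d(x,f_0)$ with $x=a\cdot w$. Suppose that $\varphi(v)=x$. Then $v\in R_w(f_\varphi)$ by Claim~\ref{cl:types}, and $d(v,f_\varphi)=k$ by \eqref{eq:dist}. A proper subsequence of $w$ is too short to reach $v$, so $v=u\cdot w$ or $v=u'\cdot w$. In the first case $d(v,u)=d(v,f_\varphi)$, so $v\in H_u$. In the second case $v\in H_{u'}$. Thus $x$ has at most one preimage in each of the two sets.
\end{claimproof}

Applying \eqref{eq:once} to $x=a$ shows that $\varphi$ sends $f_\varphi$ to $a$ with probability exactly $1/2$. By Claim~\ref{cl:fibers}, a vertex $x\in H_a$ has at most two preimages in this event and none otherwise. By \eqref{eq:once}, it has exactly two preimages whenever the event occurs.

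Fix an outcome in this event. Then $\varphi$ maps each of $H_u$ and $H_{u'}$ bijectively onto $H_a$. Let $r$ be the involution of $V$ that exchanges the two vertices in each fiber. It maps $H_u$ onto $H_{u'}$.

\begin{claim}
The map $r$ is a reflection with sides $H_u$ and $H_{u'}$.
\end{claim}

\begin{claimproof}
Let $v\in V$ and $j\in[q]$, and put $v'=v\cdot j$. We show that $r(v')=r(v)\cdot j$, and that $v'=r(v)$ if the edge joins the two sides.

Suppose first that $v\in H_u$ and $v'\in H_{u'}$; the opposite case is symmetric. Then
\[
d(v,u)+1=d(v,u')\le d(v',u')+1,
\]
and likewise $d(v',u')\le d(v,u)$. Hence $d(v,f_\varphi)=d(v',f_\varphi)$. By \eqref{eq:dist}, the vertices $\varphi(v),\varphi(v')\in H_a$ have the same distance from $a$. In a bipartite graph they cannot be adjacent, so they are equal. Thus $v'=r(v)$, and $r(v')=v=r(v)\cdot j$.

Suppose now that $v$ and $v'$ lie on the same side. Then $\varphi(v)\ne\varphi(v')$, so these two images form a $j$-edge. Its preimage $\{v,v',r(v),r(v')\}$ is a union of $j$-edges, one of which is $\{v,v'\}$. The other one is $\{r(v),r(v')\}$, as required.
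\end{claimproof}

The reflection $r$ cuts $f_\varphi$. This contradicts $f_\varphi\in\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Item 1 implies Item 2 by Proposition~\ref{prop:cert}, and Item 2 implies Item 3 by Proposition~\ref{prop:convex}. Item 3 and \eqref{eq:mix} give
\begin{equation}\label{eq:avg}
Z(\psi)^{1/n}\le\sum_j\lambda_jZ(\psi_j)^{1/n}
\end{equation}
for every measurement by party $p$, and this implies Item 4. Finally, a $p$-monotone graph has the exchange property by Lemma~\ref{lem:swap}. So Item 4 implies Item 1 by Lemma~\ref{lem:core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a Coxeter graph every edge is reflecting by Lemma~\ref{lem:cox}, so Item 1 implies Item 2 by Theorem~\ref{thm:one}. Item 2 gives $Z\ge0$ and \eqref{eq:avg} for every party, which is Item 3. Applying \eqref{eq:avg} at each step of a protocol shows that Item 3 implies Item 4.

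Assume Item 4. Then $G$ is $p$-monotone for every $p$. By Theorem~\ref{thm:one}, every edge that is a link for some party is reflecting. If an edge is a link for no party, then its ends are joined in all $q$ colors. In that case $G$ has two vertices and is the Coxeter graph of $\mathbb Z_2$. Otherwise all edges are reflecting, and Lemma~\ref{lem:cox} gives Item 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
The first statement follows by multiplying the inequalities of Theorem~\ref{thm:main} over the components.

Now let $G'$ be a component that is not a Coxeter graph. As in the last proof, $G'$ has a non-reflecting link for some party $p$. By Lemma~\ref{lem:core}, some $\psi_1,\psi_2,c$ violate \eqref{eq:ex} in $G'$. Give color $1$ to all sites outside $G'$. Each further component $G''$ multiplies both sides of \eqref{eq:ex} by the positive number $Z_{G''}(\psi_1)Z_{G''}(\psi_2)$. So $G$ does not have the exchange property, and Lemma~\ref{lem:swap} completes the proof.
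\end{proof}

It remains to derive the corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
The graph is connected, and each of its two-colored cycles has length $2m$. For $q=2$ it is the Coxeter graph of a dihedral group. For $m=2$ it is the $q$-dimensional cube, which is the Coxeter graph of $\mathbb Z_2^q$.

Let $q,m\ge3$. If the graph were a Coxeter graph, then $s_1,s_2,s_3$ would be distinct simple reflections whose pairwise products have order $m$. They would generate the triangle group with parameters $(m,m,m)$, which is infinite. Hence the graph is not a Coxeter graph, and Theorem~\ref{thm:fail} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
If $G$ is a Coxeter graph and $\alpha\ge1/n$, apply the increasing convex function $t\mapsto t^{n\alpha}$ to \eqref{eq:avg}.

Conversely, let $1-|Z_G|^\alpha$ be an entanglement monotone. Then Item 4 of Theorem~\ref{thm:main} holds, so $G$ is a Coxeter graph. Consider
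\[
\psi=\tfrac1{\sqrt2}|0\rangle^{\otimes q}+\tfrac1{\sqrt{2D}}\sum_{k=1}^D|k\rangle^{\otimes q}.
\]
Since $G$ is connected, $Z(\psi)\ge2^{-n}$. Let one party measure whether its index is $0$. The two outcomes are equally likely and have $Z=1$ and $Z=D^{1-n}$. Letting $D\to\infty$ gives $2^{-n\alpha}\le1/2$, that is, $\alpha\ge1/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
If all edges at a v_0-independent fixed vertex $v$ are reflecting, then every neighbor of $v$ is an image of $v$ under an automorphism. By connectivity all edges are then reflecting. So it suffices to test the $q$ edges at $v$.

For each of them, one traversal of $G$ finds the automorphism that sends $v$ to the other end, if it exists. A second traversal tests whether the edges whose ends it exchanges are exactly the edges between some vertex set and its complement. Each traversal takes time $O(qn)$.
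\end{proof}

\section{Conclusion and Open Questions}

For a connected multi-invariant, monotonicity under deterministic LOCC, monotonicity on average and edge-convexity all describe the same graphs, namely the Cayley graphs of finite Coxeter groups. As with the matrix words of~\cite{GW}, an inequality that holds in every dimension for a single contraction is always explained by reflections.

Our counterexamples use tensor powers, so their local dimensions are large. A graph that is not a Coxeter graph might still give a monotone on small systems.

\begin{qu}
Which multi-invariants are monotone when all local dimensions are bounded, for instance on qubits? How large must the dimensions be, in terms of $n$ and $q$, to detect every graph that is not a Coxeter graph?
\end{qu}

The proof of sufficiency treats one party at a time. It therefore says nothing about operations with product Kraus operators that cannot be implemented by LOCC.

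\begin{qu}
Let $G$ be a Coxeter graph. Is $1-Z_G^{1/n}$ nonincreasing on average under all separable operations on pure states?
\end{qu}

\end{document}
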